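\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\pt[1]{^{\hat\otimes #1}}
\newcommand\Mom[1]{\ensuremath{(\mathrm{Mom}_{#1})}}
\newcommand\Inj[1]{\ensuremath{(\mathrm{Inj}_{#1})}}
\newcommand\eps{\varepsilon}
\newcommand\bc{\mathbf c}
\newcommand\cQ{\mathcal Q}

\begin{document}
\title{When weak moments determine projective moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B11; 46B28, 46G10, 46G25}

\begin{abstract}
Janson and Kaijser proved that, in a separable Banach space with the
approximation property, the weak $k$th moment of a random variable determines
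its projective $k$th moment. We characterize the spaces in which this conclusion
holds, and show that the approximation property is not necessary for it, even if
it is required for all $k$ at once.

More precisely, for any $1\le r\le s\le\infty$ we construct a separable reflexive
space without the approximation property such that the map from the projective to
the injective $k$th tensor power is one-to-one exactly for $k\le r$, while weak
moments determine projective moments exactly for $k\le s$. No other pattern is
possible. This disproves, for every $k\ge2$, a conjecture of Janson and Kaijser on
symmetric tensors.

We also answer their question on moments that exist only in Dunford sense. The
theorem extends to such moments in spaces with an unconditional basis, but not in
all spaces with a basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a separable real Banach space, let $k\ge1$, and let $X$ and $Y$ be Borel
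random variables in $B$. Following Janson and Kaijser \cite{JK}, we say that $X$
and $Y$ have the same \emph{projective} $k$th moment if
\begin{equation}\label{multi}
\E\alpha(X,\dots,X)=\E\alpha(Y,\dots,Y)
\quad\text{for every bounded $k$-linear form $\alpha$ on $B$},
\end{equation}
and the same \emph{weak} $k$th moment if
\begin{equation}\label{weak}
\E\bigl(f_1(X)\dotsm f_k(X)\bigr)=\E\bigl(f_1(Y)\dotsm f_k(Y)\bigr),
\qquad f_1,\dots,f_k\in B^*.
\end{equation}
The first condition is the one needed for a Zolotarev distance to be finite
\cite[Appendix B]{JK}, while the second is the one that can usually be checked.
Clearly \eqref{multi} implies \eqref{weak}. We study the converse, and the
following two properties of $B$.
\begin{itemize}
\item[\Mom k] Whenever $\E\|X\|^k,\E\|Y\|^k<\infty$, \eqref{weak} implies
\eqref{multi}.
\item[\Inj k] The canonical map $\iota$ from the projective tensor power $B\pt k$
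to the injective tensor power is one-to-one.
\end{itemize}
Both are trivial for $k=1$.

Theorem 1.1 of \cite{JK} says that the approximation property implies \Mom k for
all $k$; the proof goes through \Inj k. (We use the numbering in the arXiv version
of \cite{JK} of August 2012.) Theorem 1.2 there gives a reflexive space in which
\Mom2 fails. For $k=2$ the approximation property is known not to be necessary,
since Pisier \cite{Pisier} found a space without it for which $\iota$ is an
isomorphism; see \cite[Remark 8.4]{JK}. By a theorem of John \cite{John}, no
infinite-dimensional space behaves in that way for $k\ge3$. Janson and Kaijser
also conjectured \cite[Remark 6.18]{JK} that $\iota$ is one-to-one on $B\pt k$ as
soon as it is one-to-one on the symmetric tensors.

We begin by replacing the approximation property with a condition that is both
necessary and sufficient. A form or polynomial of degree $k$ is of \emph{finite
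type} if it is a linear combination of products of $k$ continuous linear
functionals.

\begin{theorem}\label{Tcrit}
For a separable Banach space $B$ and $k\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] \Mom k holds.
\item[(ii)] \eqref{weak} implies \eqref{multi} for all $X$ and $Y$ with compact
support.
\item[(iii)] Every continuous $k$-homogeneous polynomial on $B$ can be approximated
uniformly on each compact set by $k$-homogeneous polynomials of finite type.
\item[(iv)] $\iota$ is one-to-one on the symmetric tensors in $B\pt k$.
\end{enumerate}
Moreover, $\Inj k\Rightarrow\Mom k$, $\Inj{k+1}\Rightarrow\Inj k$ and
$\Mom{k+1}\Rightarrow\Mom k$.
\end{theorem}

This rests on the familiar duality between polynomials and symmetric tensors, see
Floret \cite{Floret}, and the last implication is a version of the complementation
of one symmetric power in the next, see Blasco \cite{Blasco}. Theorem \ref{Tcrit}
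shows that there are two thresholds $1\le r\le s\le\infty$ such that \Inj k holds
exactly for $k\le r$ and \Mom k exactly for $k\le s$. It leaves open whether the
criterion really is weaker than the approximation property. Our main result is
that it is, and that the thresholds are subject to no further restriction.

\begin{theorem}\label{Tmain}
Let $r,s\in\{1,2,\dots,\infty\}$ with $r\le s$. There exists a separable reflexive
Banach space without the approximation property such that, for every integer
$k\ge1$,
\[
\Inj k\iff k\le r,\qquad\qquad \Mom k\iff k\le s.
\]
\end{theorem}

The choices $(r,s)=(\infty,\infty)$, $(1,\infty)$ and $(k-1,k-1)$ give the
following.

\begin{corollary}
Each of the following occurs in some separable reflexive space.
\begin{enumerate}
\item[(i)] \Inj k and \Mom k hold for all $k$, but the approximation property
fails.
\item[(ii)] For every $k\ge2$, $\iota$ is one-to-one on the symmetric tensors but
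not on $B\pt k$. Thus the conjecture in \cite[Remark 6.18]{JK} is false for every
$k\ge2$.
\item[(iii)] For a prescribed $k\ge2$, weak moments determine projective moments
in all orders below $k$, but not in order $k$.\qed
\end{enumerate}
\end{corollary}

We then turn to the other hypothesis in the theorem of Janson and Kaijser, the
integrability of the norm. The least that is needed for \eqref{multi} to make
sense is that $\E|\alpha(X,\dots,X)|<\infty$ for every bounded $k$-linear form
$\alpha$, and the same for $Y$. The projective moments are then said to exist
\emph{in Dunford sense} \cite[Theorem 6.15]{JK}. It is asked in
\cite[Remark 8.6]{JK} whether this suffices when $B$ has the approximation
property.

\begin{theorem}\label{TD}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] Suppose that there are finite rank operators $A_n$ on $B$ such that
$\sum_nA_nx$ converges unconditionally to $x$ for every $x\in B$; for example,
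that $B$ has an unconditional basis. Then \eqref{weak} implies \eqref{multi} for
all $X$ and $Y$ whose projective $k$th moments exist in Dunford sense.
\item[(ii)] There are a Banach space with a Schauder basis and random variables
$X$ and $Y$ in it, whose projective $k$th moments exist in Dunford sense, such
that \eqref{weak} holds and \eqref{multi} fails.
\end{enumerate}
\end{theorem}

Our constructions use Enflo's idea \cite{Enflo} of a sequence of normalized traces
with small consecutive differences, and random signs as in Davie's version of it
\cite{Davie}; see also Szankowski \cite{Sz}. Unit balls spanned by random vectors
go back to Gluskin \cite{Gluskin}. The main new point is the positive half of
Theorem \ref{Tmain}. We add random vectors to the unit ball that force each form
of the relevant kind to be small in mean square on every block. Such a form can
then be large only at a few of the vectors that join two blocks, and we remove
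these by a finite rank operator that depends on the form.

Section \ref{Snot} contains notation and the results that we quote, and
Theorem \ref{Tcrit} is proved in Section \ref{Scrit}. The random vectors are
chosen in Section \ref{Srand}. They are used in Section \ref{Sspace} for
Theorem \ref{Tmain} and in Section \ref{SD} for Theorem \ref{TD}.

\section{Notation and preliminaries}\label{Snot}

We write $[n]=\{1,\dots,n\}$ and $\alpha(x^k)=\alpha(x,\dots,x)$. The dual of
$B\pt k$ is the space of bounded $k$-linear forms on $B$, and $\iota u=0$ if and
only if all forms of finite type vanish at $u$; see \cite{Ryan}. The projective
norm is $\|\cdot\|_\pi$, and $\Sym$ is the average over all permutations of the
factors. The polarization formula reads
\begin{equation}\label{pol}
\Sym(v_1\otimes\dots\otimes v_k)
=\frac{k^k}{k!}\,2^{-k}\sum_{\eps\in\{\pm1\}^k}\eps_1\dotsm\eps_k
\Bigl(\frac1k\sum_{i=1}^k\eps_iv_i\Bigr)^{\otimes k},
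\end{equation}
where $k^k/k!\le3^k$. By \eqref{pol} and the series representation of projective
tensors, every symmetric $u\in B\pt k$ can be written
\begin{equation}\label{series}
u=\sum_i\lambda_iw_i^{\otimes k},\qquad \sum_i|\lambda_i|<\infty,\quad w_i\to0.
\end{equation}

We use the following standard results.
\begin{itemize}
\item If $B$ has the approximation property, then every tensor in
$B\hat\otimes B^*$ that acts as the zero operator on $B$ has trace $0$
(Grothendieck; see \cite[Chapter 4]{Ryan}).
\item The average of $d$ independent centred variables in $[-1,1]$ exceeds
$d^{-1/3}$ in modulus with probability at most $2\exp(-d^{1/3}/2)$
\cite{Hoeffding}.
\item A polynomial $\varphi$ of degree at most $q$ in independent uniform signs
satisfies $\|\varphi\|_p\le p^{q/2}\|\varphi\|_2$ for $p\ge2$ \cite{Bonami}.
\item In a space that does not contain $c_0$, such as $L^1$, a series
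$\sum\eta_n$ converges if the finite sums $\sum\pm\eta_n$ are uniformly bounded
\cite{BP}.
\item A separable space with the bounded approximation property is isomorphic to
a complemented subspace of a space with a basis \cite{JRZ,Pel}.
\end{itemize}

\section{The criterion}\label{Scrit}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Suppose that $\alpha(x^k)$ cannot be approximated on the
compact set $K$. The Hahn--Banach theorem gives a signed measure $\mu$ on $K$,
with $\|\mu\|\le1$, that annihilates the $k$-homogeneous polynomials of finite
type but not $\alpha(x^k)$. Add atoms at $0$ to $\mu^+$ and $\mu^-$ to make them
probability measures. Variables with these two distributions satisfy \eqref{weak}
but not \eqref{multi}.

(iii)$\Rightarrow$(iv): Let $u$ be as in \eqref{series}, with $\iota u=0$. Then
$\sum_i\lambda_iP(w_i)=0$ for every $k$-homogeneous $P$ of finite type. Since
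$\{w_i\}\cup\{0\}$ is compact, (iii) gives
$\alpha(u)=\sum_i\lambda_i\alpha(w_i^k)=0$ for every bounded form $\alpha$. Hence
$u=0$.

(iv)$\Rightarrow$(i): The Bochner integral $u=\E X^{\otimes k}-\E Y^{\otimes k}$
is a symmetric element of $B\pt k$. Condition \eqref{weak} says that $\iota u=0$,
and \eqref{multi} says that $u=0$.

The equivalence shows that \Inj k implies \Mom k. For the remaining claims, fix
$e\in B$ and $f\in B^*$ with $f(e)=1$. If $u\ne0$ and $\iota u=0$, then the same
is true of $u\otimes e$; thus \Inj{k+1} implies \Inj k.

Finally assume (iii) for $k+1$, and let $P$ be a continuous $k$-homogeneous
polynomial. Then
\[
Q(x):=\int_0^{f(x)}P\bigl(x-f(x)e+te\bigr)\,dt
\]
is a continuous $(k+1)$-homogeneous polynomial whose derivative in the direction
$e$ is $\partial_eQ=P$. By Lagrange interpolation there are constants $c_j$ such
that $\partial_eR(x)=\sum_{j=0}^{k+1}c_jR(x+je)$ for all polynomials $R$ of degree
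at most $k+1$. Hence, if $R$ is $(k+1)$-homogeneous of finite type and close to
$Q$ on $K+\{0,e,\dots,(k+1)e\}$, then $\partial_eR$ is $k$-homogeneous of finite
type and close to $P$ on $K$.
\end{proof}

\begin{remark}
The conjecture does hold if $B\cong B\oplus B$, by the device behind the results
of D\'iaz and Dineen \cite{DD} and Ansemil and Floret \cite{AF}. Indeed, $B$ is
then isomorphic to a sum of $k$ copies of itself. If $U_1,\dots,U_k$ are the
inclusions of the summands, then $\Sym\circ(U_1\otimes\dots\otimes U_k)$ embeds
$B\pt k$ in the symmetric tensors and maps $\ker\iota$ into $\ker\iota$. The
spaces in Theorem \ref{Tmain} with $r<s$ are thus not isomorphic to their squares.
\end{remark}

\section{Random vectors}\label{Srand}

Fix $1\le r\le s\le\infty$. Let $I$ and $J$ be disjoint sets, not containing $0$,
with $|I|=r+1$ and $|J|=s+1$; we take $I=\emptyset$ if $r=\infty$ and
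$J=\emptyset$ if $s=\infty$. Put $\Lambda=\{0\}\cup I\cup J$ and $\ell=|\Lambda|$.
The letter $S$ always denotes a nonempty one of the sets $I$ and $J$, enumerated
as $S=\{\nu_1,\dots,\nu_m\}$. Note that $m>r\ge1$.

For $n\ge1$, let
\[
d_n=2^{(n!)^2},\qquad N_n=d_{n+1}^{\,n},\qquad p_n=\log_2N_n,\qquad L_n=p_n^{\ell}.
\]
The sequence $L_n$ increases, $L_n\ge n$, and $p_n$ grows faster than any power
of $n$. Moreover,
\begin{equation}\label{growth}
L_n=d_n^{\,o(1)},\qquad d_n^{\,O(n)}=d_{n+1}^{\,o(1)}.
\end{equation}
Constants $C$, implicit constants, and the meaning of ``large $n$'' may depend on
$r$, $s$, the degrees $j$ and $k$ under consideration, and the outcome of the
random choices. They never depend on a particular form or polynomial.

Let $H_n=\mathbb R^{\Lambda\times[d_n]}$, with unit vectors $e^\nu_{n,t}$ and the
normalized inner product
$\langle v,v'\rangle=d_n^{-1}\sum_{\nu,t}v(\nu,t)v'(\nu,t)$. Let $H$ be the
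algebraic orthogonal sum of the $H_n$, and let $\Pi_n$ be the orthogonal
projection onto $H_1\oplus\dots\oplus H_n$.

\subsection{Arrays, links and probes}
A \emph{positive array} in $H_n$ is a random family $c=(c^\nu)_{\nu\in\Lambda}$ of
vectors
\[
c^\nu=\sum_{t=1}^{d_n}\xi_\nu(t)e^\nu_{n,t},
\]
where the $\xi(t)\in\{\pm1\}^\Lambda$ are independent, and uniformly distributed
subject to $\prod_{\nu\in S}\xi_\nu(t)=1$ for each $S$. A \emph{negative array} is
defined in the same way with the products equal to $-1$. In both cases each
$\xi_\nu(t)$ is centred, and
\begin{equation}\label{proper}
\E\prod_{\nu\in S'}\xi_\nu(t)=0\qquad\text{if }\emptyset\ne S'\subsetneq S.
\end{equation}
All arrays chosen below are independent.

For $n\ge1$ and $g\in[N_n]$, choose a positive array $a_{n,g}$ in $H_n$ and a
negative array $b_{n,g}$ in $H_{n+1}$. The \emph{links} of level $n$ are the
vectors
\[
x^\nu_{n,g}=a^\nu_{n,g}+b^\nu_{n,g},\qquad \nu\in\Lambda,\ g\in[N_n].
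\]

A \emph{sample} of length $j$ is a tuple $\bc=(c_1,\dots,c_j)$ of independent
positive arrays in $H_n$. A \emph{pattern} of length $j$ is a sequence
$\kappa=(h_i,\mu_i)_{i=1}^j$ in $[j]\times\Lambda$. For $\eps\in\{\pm1\}^j$, put
\[
\kappa(\bc)=\bigl(c_{h_1}^{\mu_1},\dots,c_{h_j}^{\mu_j}\bigr),\qquad
\kappa_\eps(\bc)=\frac1j\sum_{i=1}^j\eps_ic_{h_i}^{\mu_i}.
\]
The \emph{probes} of level $n$ are the following vectors in $H_n$.
\begin{enumerate}
\item[(A)] For each pattern $\kappa$ of length $j\le\min(n,r)$, choose a list of
$d_n^n$ new samples $\bc$. For each of them, all entries of $\kappa(\bc)$ are
probes.
\item[(B)] For each pattern $\kappa$ of length $j\le\min(n,s)$ and each
$\eps\in\{\pm1\}^j$, choose a list of $d_n^n$ new samples $\bc$. For each of
them, the single vector $\kappa_\eps(\bc)$ is a probe.
\item[(C)] The unit vectors $e^\nu_{n,t}$ are probes.
\end{enumerate}
There are $d_n^{O(n)}$ probes of level $n$.

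Let $V_n$ consist of the probes of level $n$ and all $a^\nu_{n,g}$ and
$b^\nu_{n-1,g}$. We regard these as labelled vectors, and call two of them
distinct if their labels differ; the same applies to links. Each member of $V_n$
is the $H_n$-component of exactly one link or probe. All its coordinates lie in
$[-1,1]$, and $|V_n|\le N_n^2$ for large $n$.

\subsection{Forms and tensors}
Define
\[
\beta^S_n(v_1,\dots,v_m)=\frac1{d_n}\sum_{t=1}^{d_n}\prod_{i=1}^mv_i(\nu_i,t),
\qquad
\tau^S_n=\sum_{t=1}^{d_n}e^{\nu_1}_{n,t}\otimes\dots\otimes e^{\nu_m}_{n,t}.
\]
We apply $\beta_n^S$ to vectors in $H$ by taking their $H_n$-components, and let
$\beta^S=\sum_n\beta^S_n$. If $r<\infty$, we also use the alternating form
\[
\omega(v_1,\dots,v_m)=\sum_\sigma\operatorname{sgn}(\sigma)\,
\beta^I(v_{\sigma(1)},\dots,v_{\sigma(m)}).
\]
The form $\beta^S$ equals $1$ at $\tau_n^S$, and it vanishes at every tensor
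obtained from $\tau^S_n$ by a nontrivial permutation of the factors. Hence
\begin{equation}\label{values}
\omega(\tau^I_n)=1,\qquad \beta^J(\Sym\tau^J_n)=1/(s+1)!.
\end{equation}
Finally, put $\tau_n^0=\sum_te^0_{n,t}\otimes e^0_{n,t}$ and
$y_{n,g}=a^0_{n,g}-b^0_{n,g}$, and define $\rho_n^S$ and $\rho_n^0$ by
\begin{align}
\frac1{N_n}\sum_gx^{\nu_1}_{n,g}\otimes\dots\otimes x^{\nu_m}_{n,g}
&=\tau^S_n-\tau^S_{n+1}+\rho^S_n,\label{tele}\\
\frac1{N_n}\sum_gx^0_{n,g}\otimes y_{n,g}&=\tau^0_n-\tau^0_{n+1}+\rho^0_n.
\label{tele0}
\end{align}
We write $|\rho|_1$ for the sum of the moduli of the coefficients of a tensor
$\rho$ with respect to the products of unit vectors.

A sample of length $j$ is generated by at most $j\ell d_n$ independent uniform
signs, in such a way that each $\xi_\nu(t)$ is a product of at most $\ell$ of
them. Let $\cQ_{n,j}$ be the space of functions of the sample that are polynomials
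of degree at most $j\ell$ in these signs, with the $L^2$ norm. For every
$j$-linear form $M$ on $H_n$, it contains $M(\kappa(\bc))$ and
$M(\kappa_\eps(\bc)^j)$. Its dimension is $D=d_n^{O(1)}$, and it has an
orthonormal basis of Walsh functions. In particular,
$\|\varphi\|_\infty\le\sqrt D\,\|\varphi\|_2$ for $\varphi\in\cQ_{n,j}$.

\begin{lemma}\label{Lrand}
Almost surely, the following hold.
\begin{enumerate}
\item[(a)] For large $n$, $|\langle v,v'\rangle|\le d_n^{-1/3}$ whenever
$v,v'\in V_n$ are distinct and $v$ is not a probe.
\item[(b)] For large $n$, $|\beta_n^S(v_1,\dots,v_m)|\le d_n^{-1/3}$ for all
$v_1,\dots,v_m\in V_n$, except possibly when
\begin{enumerate}
\item[(b1)] $(v_i)_i$ equals $(a_{n,g}^{\nu_i})_i$ or $(b_{n-1,g}^{\nu_i})_i$ for
some $g$, or
\item[(b2)] $S=I$ and $v_1=\dots=v_m$.
\end{enumerate}
\item[(c)] $\sum_n|\rho^S_n|_1<\infty$ and $\sum_n|\rho^0_n|_1<\infty$.
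\item[(d)] For each $j$ and large $n$, every list of samples of length $j$ in
\textup{(A)} or \textup{(B)} satisfies
\[
\|\varphi\|_2\le2\max_{\bc\text{ in the list}}|\varphi(\bc)|,
\qquad\varphi\in\cQ_{n,j}.
\]
\item[(e)] For each $j$ and large $n$, and every $\varphi\in\cQ_{n,j}$, there is a
set $F_\varphi\subseteq[N_n]$ with $|F_\varphi|\le d_n^n$ such that
\[
|\varphi(a_{n,g_1},\dots,a_{n,g_j})|\le2^{j+2}p_n^{j\ell/2}\|\varphi\|_2
\]
for all distinct $g_1,\dots,g_j\in[N_n]\setminus F_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) and (b): If one of the vectors is a probe of type (C), then the quantity is at
most $1/d_n$ in modulus. Otherwise it is an average of $d_n$ independent variables
in $[-1,1]$. We show that these are centred, apart from the stated exceptions. The
claims then follow from Hoeffding's inequality and the Borel--Cantelli lemma,
since there are only $2^{O(p_n)}$ tuples and $p_n=d_n^{o(1)}$.

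In (a), either $v$ and $v'$ are independent and $v$ is centred, or they belong to
the same array and have disjoint supports.

In (b), $\prod_iv_i(\nu_i,t)$ is a linear combination of products of $m$ signs,
where the $i$th sign is $\xi_{\nu_i}(t)$ from an array $c_i$ such that
$c_i^{\nu_i}$ is used in $v_i$. By \eqref{proper} and independence, such a product
is centred unless all $c_i$ are the same array $c$. In that case all $m$ vectors
$c^{\nu_i}$ are used. If $c$ is one of the arrays $a_{n,g}$ or $b_{n-1,g}$, we are
in case (b1). The array $c$ cannot come from (A), where at most $r<m$ vectors of
any array are used. If $c$ comes from (B), then it occurs in only one probe, so
$v_1=\dots=v_m$. That probe uses at most $s$ vectors, so $m\le s$ and $S=I$. This
is (b2).

(c): By \eqref{proper}, each term in the average in \eqref{tele} has mean
$\tau_n^S-\tau_{n+1}^S$. Thus $\rho^S_n$ has at most $(2d_{n+1})^m$ nonzero
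coefficients, each of them centred with variance at most $1/N_n$. Hence
$\E|\rho_n^S|_1\le(2d_{n+1})^mN_n^{-1/2}$, which is summable. The same argument
applies to $\rho_n^0$.

(d): Let $\Gamma$ be the Gram matrix of the Walsh basis with respect to the
empirical distribution of the list. Then
$\E\|\Gamma-\mathrm{Id}\|_{\mathrm{HS}}^2\le D^2d_n^{-n}$, which is summable. For
fixed $j$ the number of lists is bounded. Hence, almost surely, all these matrices
satisfy $\Gamma\ge\frac14\mathrm{Id}$ for large $n$, which gives (d).

(e): Choose a $D^{-1/2}$-net in the unit ball of $\cQ_{n,j}$ with at most
$(3\sqrt D)^D$ elements; this is at most $2^{D^2}$ for large $n$. For $\psi$ in
the net, call a tuple of distinct indices $g_1,\dots,g_j$ \emph{bad} if
\[
|\psi(a_{n,g_1},\dots,a_{n,g_j})|>2^{j+1}p_n^{j\ell/2}.
\]
By Bonami's inequality with $p=p_n$ and Markov's inequality, a given tuple is bad
with probability at most $2^{-(j+1)p_n}=N_n^{-j-1}$. Disjoint tuples are
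independent. Hence the probability that some $\psi$ in the net has $D^2$ pairwise
disjoint bad tuples is at most
\[
2^{D^2}\bigl(N_n^j\cdot N_n^{-j-1}\bigr)^{D^2}=(2/N_n)^{D^2}.
\]
This is summable, so almost surely it does not happen for large $n$. For each
$\psi$, the union of a maximal disjoint family of bad tuples then has at most
$jD^2\le d_n^n$ elements, and it meets every bad tuple. Finally, every $\varphi$
with $\|\varphi\|_2=1$ is within uniform distance $1$ of some $\psi$ in the net.
\end{proof}

From now on we fix an outcome for which (a)--(e) hold.

\begin{lemma}\label{Lsum}
Let $\gamma=\omega$ (if $r<\infty$) or $\gamma=\beta^J$ (if $s<\infty$), and let
$m$ be its degree. Then
\[
\sum_{n_1,\dots,n_m}L_{n_1}\dotsm L_{n_m}\max|\gamma(z_1,\dots,z_m)|<\infty,
\]
where each $z_i$ ranges over the links and probes of level $n_i$.
\end{lemma}

\begin{proof}
Let $n=\min_in_i$. Links and probes of level $n$ lie in $H_n\oplus H_{n+1}$.
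Therefore
\[
\beta^S(z_1,\dots,z_m)=\beta_n^S(z_1,\dots,z_m)+\beta_{n+1}^S(z_1,\dots,z_m).
\]
The first term vanishes unless all $n_i=n$, and the second vanishes unless all
$n_i\le n+1$.

Let $n$ be large. If (b1) occurs for one of the two terms, then the $z_i$ are the
links $x^{\nu_i}_{n,g}$ for a single $g$, and the sum is $1-1=0$. If (b2) occurs,
then $z_1=\dots=z_m$, and $\omega$ vanishes. In all other cases
Lemma \ref{Lrand}(b) applies to both terms. Using this also for the permuted
tuples, we find
\[
L_{n_1}\dotsm L_{n_m}|\gamma(z_1,\dots,z_m)|
\le m!\,\bigl(L_n^md_n^{-1/3}+L_{n+1}^md_{n+1}^{-1/3}\bigr).
\]
At most $2^m$ tuples of levels contribute for each $n$, and the bound is summable
by \eqref{growth}.
\end{proof}

\section{The spaces}\label{Sspace}

The \emph{generators} of level $n$ are the vectors $nx^\nu_{n,g}$ and the vectors
$L_nw$, where $w$ is a probe of level $n$. Let $Z_n$ be the family of these. For
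$v\in H$, define
\[
\|v\|=\inf\Bigl\{\Bigl(\sum_n\Bigl(\sum_{z\in Z_n}|\lambda_z|\Bigr)^2\Bigr)^{1/2}:
v=\sum_z\lambda_zz\Bigr\},
\]
where only finite sums are allowed. Every $k$-linear form $\gamma$ on $H$
satisfies
\begin{equation}\label{formnorm}
\|\gamma\|\le\sum_{n_1,\dots,n_k}\ \max_{z_i\in Z_{n_i}}|\gamma(z_1,\dots,z_k)|.
\end{equation}
In particular, $\|\langle e^\nu_{n,t},\cdot\rangle\|\le2L_n/d_n\le C$. Thus
$\|\cdot\|$ is a norm, and each $\Pi_n$ is bounded. Let $B$ be the completion of
$H$. It is a quotient of the $\ell^2$-sum of the finite-dimensional spaces
$\ell^1(Z_n)$, so it is separable and reflexive. Generators have norm at most
$1$, and therefore
\begin{equation}\label{norms}
\|x^\nu_{n,g}\|\le1/n,\qquad \|e^\nu_{n,t}\|\le1,\qquad\|a^\nu_{n,g}\|\le d_n.
\end{equation}

The probes were added in order to obtain the following estimate.

\begin{lemma}\label{LL2}
Let $j$ be fixed and $n$ large. Let $M$ be a $j$-linear form on $H_n$ with
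$\|M\|\le1$ for the norm of $B$. Suppose that $j\le r$, or that $j\le s$ and $M$
is symmetric. Then, for every pattern $\kappa$ of length $j$,
\[
\|M(\kappa(\bc))\|_2\le2\cdot3^jL_n^{-j}.
\]
\end{lemma}

\begin{proof}
Probes of level $n$ have norm at most $1/L_n$. If $j\le r$, then
$|M(\kappa(\bc))|\le L_n^{-j}$ for all $\bc$ in the list of type (A) belonging to
$\kappa$, and Lemma \ref{Lrand}(d) applies. If $j\le s$, the lists of type (B)
give in the same way $\|M(\kappa_\eps(\bc)^j)\|_2\le2L_n^{-j}$ for every $\eps$.
For symmetric $M$, the claim then follows from \eqref{pol}.
\end{proof}

We prove the negative assertions of Theorem \ref{Tmain} first.

\begin{lemma}\label{Lneg}
The space $B$ fails \Inj{r+1} if $r<\infty$, and it fails \Mom{s+1} if
$s<\infty$. In all cases it fails the approximation property.
\end{lemma}

\begin{proof}
By \eqref{tele} and \eqref{norms},
$\|\tau_n^S-\tau_{n+1}^S\|_\pi\le n^{-m}+|\rho_n^S|_1$. This is summable, so
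$\tau_n^S$ converges to some $\tau^S\in B\pt m$. Let $f_1,\dots,f_m$ be in the
unit ball of $B^*$, and let $c$ be a positive array in $H_n$. Since $m\ge2$,
Lemma \ref{LL2} with $j=1$ gives, for large $n$,
\[
|(f_1\otimes\dots\otimes f_m)(\tau_n^S)|
\le\prod_{i=1}^m\Bigl(\sum_tf_i(e^{\nu_i}_{n,t})^2\Bigr)^{1/2}
=\prod_{i=1}^m\|f_i(c^{\nu_i})\|_2\le(6/L_n)^m.
\]
Hence $\iota\tau^S=0$, and then also $\iota\Sym\tau^S=0$. On the other hand,
$\omega$ and $\beta^J$ are bounded, by Lemma \ref{Lsum} and \eqref{formnorm}. Thus
\eqref{values} shows that $\tau^I\ne0$ and $\Sym\tau^J\ne0$. By
Theorem \ref{Tcrit}, this proves the first two claims.

For the last claim, use the inner product to regard the tensors in \eqref{tele0}
as elements of $B\hat\otimes B^*$. The functional $\langle y_{n,g},\cdot\rangle$
vanishes at $x^0_{n,g}$, and at all generators whose level is not $n-1$, $n$ or
$n+1$. Lemma \ref{Lrand}(a) estimates it at the remaining generators, and
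\eqref{formnorm} gives, for large $n$,
\[
\|\langle y_{n,g},\cdot\rangle\|
\le3\bigl(L_nd_n^{-1/3}+L_{n+1}d_{n+1}^{-1/3}\bigr).
\]
This is summable, and $\|\rho_n^0\|_\pi\le C|\rho^0_n|_1$. Hence $\tau_n^0$
converges to some $\tau^0\in B\hat\otimes B^*$. Each $\tau_n^0$ has trace $1$, and
so has $\tau^0$. But each $v\in H$ is annihilated by the operator $\tau_n^0$ for
all large $n$, so $\tau^0$ acts as the zero operator. Thus $B$ does not have the
approximation property.
\end{proof}

By Lemma \ref{Lneg}, the identity cannot be approximated by finite rank operators.
The next lemma shows that the forms we need can nevertheless be approximated, one
at a time.

\begin{lemma}\label{Lpos}
Let $\alpha$ be a $k$-linear form on $B$ with $\|\alpha\|\le1$. Suppose that
$k\le r$, or that $k\le s$ and $\alpha$ is symmetric. Then, for large $n$, there
are bounded projections $T_n$ of $B$ onto $H_1\oplus\dots\oplus H_n$ such that the
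forms
\[
\alpha_n(v_1,\dots,v_k):=\alpha(T_nv_1,\dots,T_nv_k)
\]
satisfy $\limsup_n\|\alpha_n\|\le1$.
\end{lemma}

\begin{proof}
Let $n$ be large. Call a generator \emph{old} if its level is less than $n$, or if
it is $L_nw$ for a probe $w$ of level $n$. The old generators lie in
$H_1\oplus\dots\oplus H_n$, and there are $d_n^{O(n)}$ of them.

\smallskip\noindent\emph{Step 1: The exceptional set.}
Let $1\le j\le k$, and insert old generators in any $k-j$ of the arguments of
$\alpha$. On $H_n$ this leaves a $j$-linear form $M$ to which Lemma \ref{LL2}
applies. For each pattern $\kappa$ of length $j$ we thus get a function
$\varphi=M(\kappa(\cdot))\in\cQ_{n,j}$ with $\|\varphi\|_2\le CL_n^{-j}$. Let $F$
be the union of the sets $F_\varphi$ in Lemma \ref{Lrand}(e) over all these
choices. Then
\begin{equation}\label{F}
|F|\le d_n^{O(n)}=d_{n+1}^{o(1)}.
\end{equation}
Call the vectors $a^\nu_{n,g}$ with $g\notin F$ \emph{good}. Any $j$-tuple of good
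vectors, with or without repetitions, equals
$\kappa(a_{n,g_1},\dots,a_{n,g_j})$ for some pattern $\kappa$ and distinct
$g_1,\dots,g_j\notin F$. (If fewer than $j$ indices occur, add unused ones.) Since
$p_n^{j\ell/2}L_n^{-j}\le p_n^{-1/2}$, we obtain
\begin{equation}\label{good}
|\alpha(v_1,\dots,v_k)|\le Cp_n^{-1/2}
\end{equation}
whenever each $v_i$ is an old generator or a good vector, and at least one is a
good vector.

\smallskip\noindent\emph{Step 2: The projection.}
Define
\[
T_nv=\Pi_nv-\sum_{g\in F}\sum_{\nu\in\Lambda}
\langle b^\nu_{n,g},v\rangle\,a^\nu_{n,g}.
\]
Since $b^\nu_{n,g}\in H_{n+1}$, this is a projection onto
$H_1\oplus\dots\oplus H_n$. It fixes the old generators and annihilates those of
level at least $n+2$. For the remaining generators $z$, we use
$\langle b^\nu_{n,g},x^\nu_{n,g}\rangle=1$ and Lemma \ref{Lrand}(a) to write
\[
T_nz=\Delta_z+
\begin{cases}
na^\nu_{n,g}&\text{if $z=nx^\nu_{n,g}$ with $g\notin F$},\\
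0&\text{otherwise},
\end{cases}
\]
where, by \eqref{norms}, \eqref{F} and \eqref{growth},
\[
\|\Delta_z\|\le\ell\,|F|\,L_{n+1}d_{n+1}^{-1/3}\,d_n\le d_{n+1}^{-1/4}.
\]

\smallskip\noindent\emph{Step 3: The norm of $\alpha_n$.}
Let $v\in H$ with $\|v\|<1$, and choose a representation $v=\sum\lambda_zz$ that
shows this. In particular, $\sum_{z\in Z_h}|\lambda_z|\le1$ for every level $h$.
Step 2 gives $T_nv=v'+v''+v'''$, where
\begin{itemize}
\item $v'=\sum_{z\text{ old}}\lambda_zz$ satisfies $\|v'\|\le1$, and the moduli of
its coefficients sum to at most $n$;
\item $v''$ is a combination of good vectors, the moduli of whose coefficients sum
to at most $n$, so $\|v''\|\le nd_n$;
\item $\|v'''\|\le2d_{n+1}^{-1/4}$.
\end{itemize}
Take $k$ such vectors $v_i$ and expand $\alpha(T_nv_1,\dots,T_nv_k)$ into $3^k$
terms. The term $\alpha(v_1',\dots,v_k')$ has modulus at most $1$. We bound the
terms that contain some $v_i'''$ by the product of the norms, and all other terms
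by \eqref{good}. This gives
\[
\|\alpha_n\|\le1+C(nd_n)^{k-1}d_{n+1}^{-1/4}+Cn^kp_n^{-1/2}=1+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The forms $\alpha_n$ in Lemma \ref{Lpos} are of finite type and uniformly bounded.
At each tuple from the dense subspace $H$ they eventually agree with $\alpha$.
Hence $\alpha_n(u)\to\alpha(u)$ for every $u\in B\pt k$, and $\alpha(u)=0$
whenever $\iota u=0$.

For $k\le r$ this holds for all bounded forms, which proves \Inj k. For $k\le s$
it holds for all bounded symmetric forms. These separate the symmetric tensors, so
\Mom k holds by Theorem \ref{Tcrit}. The remaining assertions follow from
Lemma \ref{Lneg} and the last sentence of Theorem \ref{Tcrit}.
\end{proof}

\section{Moments in Dunford sense}\label{SD}

\begin{proof}[Proof of Theorem \ref{TD}\textup{(i)}]
By the closed graph theorem, $\alpha\mapsto\alpha(X^k)$ is a bounded operator from
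the bounded $k$-linear forms into $L^1$. By the uniform boundedness principle, the
finite sums $\sum\pm A_n$ are uniformly bounded. Hence, for fixed $\alpha$, the
finite sums $\sum\pm\alpha(A_nX,X,\dots,X)$ are bounded in $L^1$, and
$\sum_n\alpha(A_nX,X,\dots,X)$ converges in $L^1$. Its pointwise sum is
$\alpha(X^k)$. With $R_n=A_1+\dots+A_n$, we thus have
\[
\E\alpha(R_nX,X,\dots,X)\to\E\alpha(X^k).
\]
This holds for every bounded form and in each argument. Applying it $k$ times, we
get
\[
\E\alpha(X^k)=\lim_{n_1\to\infty}\dotsm\lim_{n_k\to\infty}
\E\alpha(R_{n_1}X,\dots,R_{n_k}X),
\]
and similarly for $Y$. The forms on the right are of finite type, so \eqref{weak}
implies \eqref{multi}.
\end{proof}

For the counterexample we use the same links with another norm. The differences
$\tau_n-\tau_{n+1}$ will now be only weakly summable, which leaves room for the
projections $\Pi_n$ to be uniformly bounded.

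\begin{proof}[Proof of Theorem \ref{TD}\textup{(ii)}]
Use Section \ref{Srand} with $r=s=k-1$, so that $|J|=k$. We write $\beta$,
$\tau_n$ and $\rho_n$ for $\beta^J$, $\tau_n^J$ and $\rho_n^J$.

\smallskip\noindent\emph{Step 1: The space.}
For $v\in H_n$, let $|v|_k=\bigl(d_n^{-1}\sum_{\nu,t}|v(\nu,t)|^k\bigr)^{1/k}$,
and let $\mathcal U=\bigcup_n\{v\in H_n:|v|_k\le1\}$. Let $\mathcal C$ be the set
of finite sums $\sum_n\theta_nz_n$, where $|\theta_n|\le1$ and $z_n$ is a link of
level $n$. The $H_n$-component of any element of $\mathcal C\cup\mathcal U$ has
$|\cdot|_k\le2$. Hence the gauge of the convex hull of
$\mathcal C\cup\mathcal U$ is a norm on $H$. Let $G$ be the completion.

We have $\Pi_n\mathcal U\subseteq\mathcal U$ and
$\Pi_n\mathcal C\subseteq\mathcal C+\mathcal U$, so $\|\Pi_n\|\le2$. Thus $G$ is
separable and has the bounded approximation property, and it is isomorphic to a
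complemented subspace of a space with a basis. It suffices to find $X$ and $Y$ in
$G$, since forms on the larger space restrict to $G$, and forms on $G$ extend to
the larger space.

The form $\beta$ is bounded on $\mathcal C^k$, by Lemma \ref{Lsum}. If all its
arguments are in $\mathcal C\cup\mathcal U$ and one of them is in
$\mathcal U\cap H_n$, then only $\beta^J_n$ contributes, and H\"older's inequality
gives the bound $2^k$. Hence $\beta$ is bounded on $G$.

Let $k'=k/(k-1)\le k$. If $f\in G^*$ and $\|f\|\le1$, then testing $f$ on
$\mathcal U$ shows that the sequence $(f(e^\nu_{n,t}))_t$ has $\ell^{k'}$ norm,
and hence $\ell^k$ norm, at most $d_n^{-1/k}$. By H\"older's inequality,
\begin{equation}\label{tozero}
|(f_1\otimes\dots\otimes f_k)(\Sym\tau_n)|\le d_n^{-1}\|f_1\|\dotsm\|f_k\|.
\end{equation}

\smallskip\noindent\emph{Step 2: A signed measure.}
Let $W_n$ be the absolutely convex hull of the links of level $n$. If $w_n\in W_n$
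and $|\theta_n|\le1$, then every finite sum $\sum\theta_nw_n$ has norm at most
$1$. Let $\eps^i_n$, $1\le i<k$, be independent uniform signs. For every bounded
$k$-linear form $\alpha$ and all finite sums,
\[
\sum_n\theta_n\alpha(w_n^k)=\E\,\alpha\Bigl(\sum_n\eps^1_nw_n,\dots,
\sum_n\eps^{k-1}_nw_n,\ \sum_n\theta_n\eps^1_n\dotsm\eps^{k-1}_nw_n\Bigr).
\]
Consequently,
\begin{equation}\label{wuc}
\sum_n\max_{w\in W_n}|\alpha(w^k)|\le\|\alpha\|.
\end{equation}

By \eqref{tele} and \eqref{pol}, there is a finitely supported signed measure
$\mu_n$ on $W_n$, with $\|\mu_n\|\le3^k$, such that
\[
\int w^{\otimes k}\,d\mu_n(w)=\Sym(\tau_n-\tau_{n+1}+\rho_n).
\]
The unit vectors have norm at most $1$, so $\sum_n\rho_n$ converges in $G\pt k$ by
Lemma \ref{Lrand}(c). By \eqref{series}, there is a finite discrete signed measure
$\mu_0$ with bounded support such that
\[
\int w^{\otimes k}\,d\mu_0(w)=\Sym\Bigl(\tau_1+\sum_n\rho_n\Bigr).
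\]
List the atoms of $\mu_0,-\mu_1,-\mu_2,\dots$ in one sequence $w_1,w_2,\dots$,
with masses $\lambda_1,\lambda_2,\dots$. For every bounded $k$-linear form
$\alpha$, \eqref{wuc} and telescoping give
\begin{equation}\label{limit}
\sum_i|\lambda_i|\,|\alpha(w_i^k)|<\infty,\qquad
\sum_i\lambda_i\alpha(w_i^k)=\lim_{n\to\infty}\alpha(\Sym\tau_n).
\end{equation}

\smallskip\noindent\emph{Step 3: The random variables.}
With probability $2^{-i}$, $i\ge1$, let
\[
X=(2^i\lambda_i^+)^{1/k}w_i,\qquad Y=(2^i\lambda_i^-)^{1/k}w_i.
\]
By \eqref{limit}, both projective $k$th moments exist in Dunford sense, and
\[
\E\alpha(X^k)-\E\alpha(Y^k)=\lim_{n\to\infty}\alpha(\Sym\tau_n).
\]
The limit is $0$ for $\alpha=f_1\otimes\dots\otimes f_k$, by \eqref{tozero}. It is
$1/k!$ for $\alpha=\beta$, by \eqref{values}. Thus \eqref{weak} holds and
\eqref{multi} fails.
\end{proof}

\begin{remark}
For $B=C(K)$ with $K$ compact metric and $k=2$, existence in Dunford sense is
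enough, by \cite[Theorem 11.23]{JK}. Theorem \ref{TD} does not decide the case
$k\ge3$ for $C[0,1]$, which is asked about in \cite[Remark 11.24]{JK}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} J. M. Ansemil and K. Floret, The symmetric tensor product of a direct
sum of locally convex spaces. \emph{Studia Math.} \textbf{129} (1998), 285--295.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, On bases and unconditional
convergence of series in Banach spaces. \emph{Studia Math.} \textbf{17} (1958),
151--164.

\bibitem{Blasco} F. Blasco, Complementation in spaces of symmetric tensor products
and polynomials. \emph{Studia Math.} \textbf{123} (1997), 165--173.

\bibitem{Bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions de
$L^p(G)$. \emph{Ann. Inst. Fourier} \textbf{20} (1970), no.~2, 335--402.

\bibitem{Davie} A. M. Davie, The approximation problem for Banach spaces.
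\emph{Bull. London Math. Soc.} \textbf{5} (1973), 261--266.

\bibitem{DD} J. C. D\'iaz and S. Dineen, Polynomials on stable spaces.
\emph{Ark. Mat.} \textbf{36} (1998), 87--96.

\bibitem{Enflo} P. Enflo, A counterexample to the approximation problem in Banach
spaces. \emph{Acta Math.} \textbf{130} (1973), 309--317.

\bibitem{Floret} K. Floret, Natural norms on symmetric tensor products of normed
spaces. \emph{Note Mat.} \textbf{17} (1997), 153--188.

\bibitem{Gluskin} E. D. Gluskin, The diameter of the Minkowski compactum is
roughly equal to $n$. \emph{Funktsional. Anal. i Prilozhen.} \textbf{15} (1981),
no.~1, 72--73.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded
random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{JK} S. Janson and S. Kaijser, Higher moments of Banach space valued
random variables. arXiv:1208.4272 (2012); \emph{Mem. Amer. Math. Soc.}
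\textbf{238} (2015), no.~1127.

\bibitem{John} K. John, Tensor product of several spaces and nuclearity.
\emph{Math. Ann.} \textbf{269} (1984), 333--356.

\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, On bases, finite
dimensional decompositions and weaker structures in Banach spaces.
\emph{Israel J. Math.} \textbf{9} (1971), 488--506.

\bibitem{Pel} A. Pe\l czy\'nski, Any separable Banach space with the bounded
approximation property is a complemented subspace of a Banach space with a basis.
\emph{Studia Math.} \textbf{40} (1971), 239--243.

\bibitem{Pisier} G. Pisier, Counterexamples to a conjecture of Grothendieck.
\emph{Acta Math.} \textbf{151} (1983), 181--208.

\bibitem{Ryan} R. A. Ryan, \emph{Introduction to Tensor Products of Banach
Spaces}. Springer, London, 2002.

\bibitem{Sz} A. Szankowski, Three-space problems for the approximation property.
\emph{J. Eur. Math. Soc.} \textbf{11} (2009), 273--282.

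\end{thebibliography}
\end{document}
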